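\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}\newcommand{\bT}{\mathbb T}
\newcommand{\bE}{\mathbb E}\newcommand{\bP}{\mathbb P}\newcommand{\bL}{\mathbb L}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\finf}{\mathrm f_\infty}

\title{Selection from all kernels in $\bL_s$ density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an estimator of a bounded density on $\bR^d$ that satisfies an $\bL_s$-norm oracle inequality, $1\le s<\infty$, with respect to all kernels having a given support and a bounded $\bL_1$-norm. It loses only a constant factor and, under minimal regularity, an almost parametric remainder. No entropy or shape condition is imposed on the kernels. The proof rests on a deterministic theorem: all such kernels are dominated, in bias and in stochastic error, by the members of a small fixed family. On the torus we also find the price of removing the bound on the $\bL_1$-norm. It is of order $\sqrt{\ln n}$ for $2\le s<4$. Up to logarithms, it is $n^{(2-s)/8}$ for $s<2$ and $n^{1/4-1/s}$ for $s\ge4$.
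\end{abstract}

\section{Introduction}

\subsection{General setting}
Let $X_1,\dots,X_n$, $n\ge3$, be independent observations with density $f$ on $\bR^d$, and fix $1\le s<\infty$. Each real function $w\in\bL_1\cap\bL_s$ defines a kernel estimator and its stochastic error,
\[
\hat f_w(t)=\frac1n\sum_{i=1}^n w(t-X_i),\qquad \xi_w=\hat f_w-w*f .
\]
The bandwidth is regarded as a part of $w$. The risk of an estimator $\tilde f$ is $\cR[\tilde f,f]=(\bE\|\tilde f-f\|_s^s)^{1/s}$. Given a set $\cW$ of kernels, the oracle approach to adaptive estimation asks for an estimator $\hat f$ such that
\begin{equation}\label{eq:oracle}
\cR[\hat f,f]\le C\inf_{w\in\cW}\cR[\hat f_w,f]+\text{remainder}.
\end{equation}

The strength of \eqref{eq:oracle} depends on $\cW$. Unknown smoothness calls for a family of bandwidths, anisotropy for a family of bandwidth vectors, and unknown directions or periodicities for still larger families. In this paper we take
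\[
\cW(L)=\{w\in\bL_s:\ \operatorname{supp}(w)\subseteq[-1,1]^d,\ \|w\|_1\le L\},\qquad L\ge1,
\]
which covers all these cases at once. The oracle may then design the whole kernel with knowledge of $f$. Some restriction like translation invariance is unavoidable, since the weight $w(t,x)=f(t)$ has zero risk.

\subsection{Uniform bounds and the size of the family}
The main tool for proving \eqref{eq:oracle} is a bound on $\|\xi_w\|_s$ that holds simultaneously for all $w\in\cW$. \citet{GLa} developed a general theory of such bounds, both nonrandom and data-driven. Among the requirements that make a bound useful in statistics they list minimal assumptions on $\cW$. Their results for kernel estimators concern rescalings of a uniformly Lipschitz family of kernels whose sup-norm $\delta$-entropy is $O(\delta^{-\beta})$ with $\beta<1$. These bounds underlie the $\bL_s$-norm oracle inequalities for bandwidth selection in \citet{GLb}. Spatially varying bandwidths are treated in \citet{GL14} and \citet{Lepski15}.

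Other results also restrict the family. \citet{DL} handle, for $s=1$, parametrized families of finite combinatorial complexity. \citet{G09} aggregates finitely many estimators under $\bL_s$-loss, and \citet{JN21} do so under general seminorms. More is known for $s=2$, where the risk has an explicit Fourier expression and the best kernel was found by \citet{WL}. Leading constants close to one are then available for bandwidths \citep{Stone}, for finite families \citep{LMR} and for univariate kernels with monotone Fourier transform \citep{Rigollet}.

The closest work without a parametrized family is on adaptive filtering in Gaussian noise. \citet{JN09} and \citet{HJNO} compete with an unknown filter at a point. Their bounds exceed the oracle risk by a power of the normalized $\bL_2$-norm of the filter, and the second paper shows that a polynomial loss is unavoidable in that problem. To our knowledge, \eqref{eq:oracle} has not been proved for $\cW(L)$ for any value of $s$.

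\subsection{Summary of results and organization of the paper}
We show that a uniform bound over $\cW(L)$ is not needed, because a much smaller family performs equally well. Section~\ref{sec:dom} contains this reduction. For any $\gamma>0$, the kernels with $\|w\|_1\le L$ and $\|w\|_2^2\le k$ are, after an extremely fine discretization, dominated by a fixed set of $\exp(Ck^\gamma)$ kernels (Theorem~\ref{th:dom}). The domination holds for every density, every sample and every $s$.

In Section~\ref{sec:oracle} we prove a data-driven uniform bound over the small family and apply the Goldenshluger--Lepski rule to it. The outcome is the oracle inequality over $\cW(L)$, with no logarithmic factor in the leading term (Theorem~\ref{th:oracle}). As an application we obtain the anisotropic minimax rate under a coordinate-free smoothness condition.

In Section~\ref{sec:price} we remove the bound on $\|w\|_1$ and determine, on the torus, the best possible factor $C$ in \eqref{eq:oracle}. It is logarithmic in $n$ if $2\le s\le4$ and polynomial otherwise, with an explicit exponent (Theorem~\ref{th:price}). The proofs occupy Sections~\ref{sec:p1}--\ref{sec:p3}, and one auxiliary lemma is proved in the Appendix.

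We write $|A|$ for the Lebesgue measure of $A$, or for its cardinality if $A$ is a finite set of indices or functions. The letters $c,C$ denote positive constants that may change from line to line and depend only on the fixed parameters of the statement at hand.

\section{Domination of kernels in general setting}\label{sec:dom}

Fix $L\ge1$ and $\gamma\in(0,1]$. For an integer $k\ge2$ put $N_k=\lceil\exp(k^{\gamma/4})\rceil$. Let $\cV_k$ be the set of functions $w$ that vanish outside $[-2,2)^d$, are constant on each cell $N_k^{-1}(z+[0,1)^d)$, $z\in\bZ^d$, and satisfy
\[
\|w\|_1\le L,\qquad \|w\|_2^2\le k .
\]
This is a convex body of dimension $(4N_k)^d$. For a measure $Q$ we denote by $\|Q\|_1$ its total variation, and $\delta_0$ is the unit mass at the origin.

\begin{theorem}\label{th:dom}
There is a constant $C=C(d,L,\gamma)$ with the following property. For every $k\ge2$ there is a set $\Phi_k$ of real Schwartz functions with $|\Phi_k|\le\exp(Ck^\gamma)$ such that, for every $w\in\cV_k$, some $\varphi\in\Phi_k$ admits the factorizations
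\begin{equation}\label{eq:factor}
\varphi=w*w*Q_0,\qquad \delta_0-\varphi=(\delta_0-w)*Q_1,\qquad \|Q_0\|_1\vee\|Q_1\|_1\le C .
\end{equation}
\end{theorem}

We keep in $\Phi_k$ only the functions that satisfy \eqref{eq:factor} for some $w\in\cV_k$. Since $\|w*w\|_1\le L^2$ and $\|w*w\|_\infty\le k$, interpolation gives
\begin{equation}\label{eq:norms}
\|\varphi\|_p\le Ck^{1-1/p},\qquad \varphi\in\Phi_k,\quad 1\le p\le\infty .
\end{equation}
The next statement follows from \eqref{eq:factor} by the Young inequality.

\begin{corollary}\label{cor:dom}
Let $w$ and $\varphi$ satisfy \eqref{eq:factor}. For every $s\in[1,\infty]$, every density $f\in\bL_s$ and every sample,
\[
\|\varphi*f-f\|_s\le C\|w*f-f\|_s,\qquad \|\xi_\varphi\|_s\le C\|\xi_w\|_s .
\]
\end{corollary}

\begin{remark}
The set $\Phi_k$ is far too small to be a net of $\cV_k$ in $\bL_1$, and $\varphi$ need not be close to $w$. The measures $Q_0,Q_1$ depend on $w$, but they are used only in the analysis. Since \eqref{eq:factor} involves no statistical model, it also dominates the regression-type processes $\sum_i\varepsilon_iw(\cdot-X_i)$, whatever the noise.
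\end{remark}

\section{Oracle inequalities for kernels of bounded $\bL_1$-norm}\label{sec:oracle}

Let $\cF$ be the set of densities bounded by $\finf\ge1$. From now on $\gamma=1/(2s)$. Let $\Phi$ be the union of the sets $\Phi_k$ over the powers of two $2\le k\le n$, and let $k(\varphi)$ be the least such $k$ with $\varphi\in\Phi_k$.

\subsection{Uniform random bound}
Let $\varepsilon_1,\dots,\varepsilon_n$ be independent random signs, independent of the sample. Define
\[
\eta_w=\frac1n\sum_{i=1}^n\varepsilon_iw(\cdot-X_i),\qquad
\hat U(\varphi)=8\,\bE\big(\|\eta_\varphi\|_s\,\big|\,X_1,\dots,X_n\big)+\sqrt{k(\varphi)/n}.
\]
Rademacher averages were used in this role by \citet{Kolt} and \citet{GN}.

\begin{proposition}\label{pr:unif}
Put $\zeta=\max_{\varphi\in\Phi}[\|\xi_\varphi\|_s-\hat U(\varphi)]_+$. Then $\bE\zeta^s\le Cn^{-s/2}$ for all $f\in\cF$, where $C=C(d,s,L,\finf)$.
\end{proposition}

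\subsection{Selection rule and oracle inequality}
We use a version of the rule of \citet{GLb}. Put $M=1+\max_{\varphi\in\Phi}\|\varphi\|_1$, which is bounded by \eqref{eq:norms}, and
\[
\hat B(\varphi)=\max_{\psi\in\Phi}\big[\|\varphi*\hat f_\psi-\hat f_\psi\|_s-M\hat U(\psi)\big]_+ .
\]
Let $\hat\varphi$ minimize $\hat B(\varphi)+M\hat U(\varphi)$ over $\Phi$, and set $\hat f=\hat f_{\hat\varphi}$. This estimator depends on $s$ and $L$ but not on $\finf$. The remainder term will be
\[
\rho_n(g)=\frac{(\ln n)^{8s}}{\sqrt n}+\sup_{|h|_\infty\le h_n}\|g(\cdot+h)-g\|_s,\qquad h_n=\exp(-\ln^2n).
\]

\begin{theorem}\label{th:oracle}
Let $1\le s<\infty$, $f\in\cF$ and $w\in\cW(L)$.
\begin{enumerate}
\item[\rm(i)] If $s\ge2$, then
\[
\cR[\hat f,f]\le C\Big\{\|w*f-f\|_s+\frac{\|w\|_2}{\sqrt n}+\rho_n(w*f)\Big\}.
\]
\item[\rm(ii)] If $s\le2$, or if $s>2$ and some cube of side $a$ has probability at least $1/2$ under $f$, then
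\[
\cR[\hat f,f]\le C\big\{\cR[\hat f_w,f]+\rho_n(w*f)\big\}.
\]
\end{enumerate}
The constant $C$ depends only on $d,s,L,\finf$, and also on $a$ in the last case.
\end{theorem}

\begin{remark}\label{rem:mod}
The supremum in $\rho_n(w*f)$ is at most $L$ times the $\bL_s$-modulus of continuity of $f$ at $h_n$. Hence, if $f$ satisfies a H\"older condition in $\bL_s$ of any positive order, part (ii) gives
\[
\cR[\hat f,f]\le C\inf_{w\in\cW(L)}\cR[\hat f_w,f]+O\big(n^{-1/2}(\ln n)^{8s}\big),
\]
with no regularity required of the kernels. The supremum is also at most $\|f\|_s$ times the $\bL_1$-modulus of $w$. So no regularity of $f$ is needed for competing, for example, with all $w\in\cW(L)$ whose Lipschitz constant is at most a fixed power of $n$.
\end{remark}

\begin{remark}
We have not optimized the constant $C$, which is large, or the power of $\ln n$. The estimator searches through up to $\exp(Cn^{1/(2s)})$ kernels and is not meant as a practical algorithm.
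\end{remark}

\subsection{A specific problem: smoothness without coordinates}
Let $\Delta_hf=f(\cdot+h)-f$. For an integer $\ell\ge1$ define the set of approximate periods
\[
G_f(r)=\{h\in[-1/\ell,1/\ell]^d:\ \|\Delta_h^\ell f\|_s\le r\}.
\]

\begin{corollary}\label{cor:periods}
If $s\ge2$ and $L\ge2^\ell$, then for all $f\in\cF$
\[
\cR[\hat f,f]\le C\inf_{r>0}\big\{r+(n|G_f(r)|)^{-1/2}\big\}+C\rho_n(f).
\]
\end{corollary}

Indeed, let $H$ be uniform on $G_f(r)$, let $p_j$ be the density of $-jH$, and put $w=\sum_{j=1}^\ell(-1)^{j+1}\binom\ell jp_j$. Then $w*f-f=\pm\bE\Delta_H^\ell f$, $\|w\|_1\le2^\ell$ and $\|w\|_2\le2^\ell|G_f(r)|^{-1/2}$, so Theorem~\ref{th:oracle}(i) applies.

Thus the condition $|G_f(r)|\ge cr^{1/\beta}$, $r\le1$, together with a H\"older condition of any order, yields the rate $n^{-\beta/(2\beta+1)}$. Only the volume of $G_f(r)$ matters, and the set need not be convex or connected. For $\ell$ large enough, the condition holds on the anisotropic Nikol'skii class in $\bL_s$ with indices $\beta_1,\dots,\beta_d$ and $1/\beta=\sum_i1/\beta_i$, in any unknown system of linear coordinates. On that class the rate is minimax even when the coordinates are known \citep{HI}.

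\section{Kernels of unrestricted $\bL_1$-norm}\label{sec:price}

In this section the observations lie in the torus $\bT^d=\bR^d/\bZ^d$. Let $\cG$ be the set of densities on $\bT^d$ with values in $[1/2,2]$. Let $\mathcal T_n$ be the space of all real trigonometric polynomials of degree at most $n$ in each variable. The price of selection from $\mathcal T_n$ is
\[
\Pi_n(s)=\inf_{\tilde f}\sup_{f\in\cG}\frac{\cR[\tilde f,f]}{\mathcal O_n(f)},\qquad
\mathcal O_n(f)=\inf_{w\in\mathcal T_n}\cR[\hat f_w,f]+n^{-1/2},
\]
where $\tilde f$ runs over all estimators. Put
\[
\varkappa(s)=\begin{cases}(2-s)/8,&1\le s\le2,\\ 0,&2\le s\le4,\\ 1/4-1/s,&4\le s<\infty.\end{cases}
\]

\begin{theorem}\label{th:price}
There are constants $c,C$, depending on $d$ and $s$, such that for all large $n$
\begin{align*}
c\sqrt{\ln n}&\le\Pi_n(s)\le C\sqrt{\ln n},&&2\le s<4,\\
cn^{\varkappa(s)}(\ln n)^{-1}&\le\Pi_n(s)\le Cn^{\varkappa(s)}(\ln n)^{3/2},&&1\le s<\infty .
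\end{align*}
\end{theorem}

The upper bounds come from an oracle inequality for sparse approximation. Let $\{\psi_j\}$ be the orthonormal basis of $\mathcal T_{2n}$ formed by $1$ and the functions $\sqrt2\cos(2\pi z\cdot x)$, $\sqrt2\sin(2\pi z\cdot x)$. A linear combination of at most $K$ of them is called $K$-sparse. Define
\[
\Omega(f)=\inf\big\{\|f-g\|_s+\sqrt{K\ln n/n}:\ K\ge1,\ g\text{ is $K$-sparse}\big\}.
\]

\begin{proposition}\label{pr:sparse}
For all large $n$ there is an estimator $\breve f$ such that, for every $f\in\cG$,
\[
\cR[\breve f,f]\le C\,\Omega(f)\times\begin{cases}(\ln n)^{1/s},&s<2,\\ 1,&2\le s<4,\\ n^{1/4-1/s}(\ln n)^{2/s},&s\ge4.\end{cases}
\]
\end{proposition}

\begin{remark}
For $s=2$, the factor $\sqrt{\ln n}$ is the familiar price of thresholding \citep{DJ}. For $s>2$, accurate estimation of each coefficient is not enough, because the $\bL_s$-norm of a $K$-sparse error can be of order $K^{1/2-1/s}$ times its $\bL_2$-norm. The estimator $\breve f$ also fits the data on level sets of sparse polynomials, which removes this loss for $s<4$.

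The two polynomial regimes have different causes. For $s>4$, many undetectable frequencies can add up to a spike. For $s<2$, a spike has a small $\bL_s$-norm, and the oracle can sacrifice it and use it to reproduce a component of $f$ that cannot be learned from the data.
\end{remark}

\section{Proof of Theorem \ref{th:dom}}\label{sec:p1}

The proof combines two known devices. The first is Maurey's random sampling \citep{Pisier}, which \citet{CS} applied to convolutions. The second is the polynomial that \citet{KH} used for sharpening filters. Put
\[
N=N_k,\qquad \theta=k^{-\gamma/4}/10,\qquad m=d+3+\lceil2/\gamma\rceil .
\]
Fix $w\in\cV_k$ and let $W(y)=\int e^{-2\pi iy\cdot x}w(x)\,dx$.

$1^0$. \emph{Sampling.} Write $w=\sum_jw_j\kappa_j$, where $\kappa_j$ is the uniform density on the $j$th cell and $\sum_j|w_j|\le L$. Let $v$ be the average of $q$ independent random functions, each equal to $L\operatorname{sign}(w_j)\kappa_j$ with probability $|w_j|/L$ and to zero with the remaining probability. Let $V$ be the Fourier transform of $v$.

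All the cells are translates of one cell. Hence $|V-W|\le|T|$, where $T$ is the corresponding difference with $\kappa_j$ replaced by the unit mass at the corner of the cell. The function $T$ is $N$-periodic in each variable and has Lipschitz constant at most $C$. By the Hoeffding inequality,
\[
\bP\{|T(y)|>\theta/2\}\le4\exp\{-q\theta^2/(16L^2)\}.
\]
We apply this on a $c\theta$-net of $[0,N]^d$ with at most $(CN/\theta)^d$ points. For $q=\lceil Ck^{3\gamma/4}\rceil$ it follows that some realization satisfies
\begin{equation}\label{eq:E}
\sup_{y\in\bR^d}|E(y)|\le\theta,\qquad E:=V-W .
\end{equation}
Fix it. As $w$ varies, $v$ takes at most $\{2(4N)^d+1\}^q\le\exp(Ck^\gamma)$ values. The function $\varphi$ will depend only on $v$ and $k$, so this bounds $|\Phi_k|$.

$2^0$. \emph{Definition of $\varphi$.} Let
\[
P(z)=\sum_{j=2m}^{4m-1}\binom{4m-1}jz^j(1-z)^{4m-1-j}.
\]
Then $z^{2m}$ divides $P(z)$ and $(1-z)^{2m}$ divides $1-P(z)$. Fix a smooth radial function $\chi:\mathbb C\to[0,1]$ that equals $0$ for $|z|\le2$ and $1$ for $|z|\ge3$. Put $\chi_0=\chi(V/\theta)$, $\chi_1=\chi((1-V)/\theta)$ and
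\begin{equation}\label{eq:F}
F=\chi_0P(V)+(1-\chi_1)(1-P(V)),\quad\text{so that}\quad 1-F=\chi_1(1-P(V))+(1-\chi_0)P(V).
\end{equation}
The function $F$ is smooth. It is compactly supported, because $V$ tends to zero at infinity, and $F(-y)=\overline{F(y)}$. Therefore it is the Fourier transform of a real Schwartz function $\varphi$.

$3^0$. \emph{A criterion for bounded total variation.} If $G$ is the Fourier transform of a measure $Q$, write $\|G\|_*=\|Q\|_1$. This norm is submultiplicative, so any fixed polynomial in $W$ and $V$ has norm at most $C$. The Cauchy--Schwarz inequality and the Plancherel formula give $\|G\|_*\le C\sum_{|\alpha|\le d}\|\partial^\alpha G\|_2$. Since $w$ and $v$ are supported in $[-2,2]^d$,
\begin{equation}\label{eq:der}
|\partial^\alpha W|+|\partial^\alpha V|\le C,\qquad \|\partial^\alpha W\|_2\le C\sqrt k,\qquad |\alpha|\le d .
\end{equation}
We say that a smooth function $b$ has \emph{size} $\lambda$ on a set if $|\partial^\alpha b|\le C\lambda\theta^{-|\alpha|}$ there for all $|\alpha|\le d$. Sizes multiply under products. By the Leibniz rule and the choice of $m$,
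\begin{equation}\label{eq:crit}
b\text{ has size }\theta^{m-3}\text{ on }\bR^d\quad\Longrightarrow\quad\|Wb\|_*\le C\sqrt k\,\theta^{m-3-d}\le C .
\end{equation}

By \eqref{eq:der}, the functions $W,V,\chi_0,\chi_1$ have size $1$. Let $u$ be one of $W,V,1-W,1-V,E$. Again by \eqref{eq:der}, $u$ has size $\theta$ where $|u|\le4\theta$, and $1/u$ has size $\theta^{-1}$ where $|u|\ge\theta$. Finally, \eqref{eq:E} and $\theta\le1/10$ imply
\begin{equation}\label{eq:supp}
\begin{aligned}
&|W|\ge\theta\ \text{ on }\operatorname{supp}\chi_0\cup\operatorname{supp}(1-\chi_1),&
&|W|,|V|\le4\theta\ \text{ on }\operatorname{supp}(1-\chi_0),\\
&|1-W|\ge\theta\ \text{ on }\operatorname{supp}\chi_1\cup\operatorname{supp}(1-\chi_0),&
&|1-W|,|1-V|\le4\theta\ \text{ on }\operatorname{supp}(1-\chi_1).
\end{aligned}
\end{equation}

$4^0$. \emph{The factorizations.} Expanding $(W+E)^{2m}$ and $((1-W)-E)^{2m}$, we obtain
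\[
P(V)=W^mA_0+E^mB_0,\qquad 1-P(V)=(1-W)^mA_1+E^mB_1,
\]
where $A_i,B_i$ are fixed polynomials in $W$ and $V$. Define
\begin{align*}
b_0&=-(1-\chi_0)W^{m-3}A_0+\frac{\chi_0E^mB_0}{W^3}+\frac{(1-\chi_1)(1-P(V))}{W^3},\\
b_1&=-(1-\chi_1)(1-W)^{m-1}A_1+\frac{\chi_1E^mB_1}{1-W}+\frac{(1-\chi_0)P(V)}{1-W},
\end{align*}
each quotient being zero outside the support of its cutoff. By \eqref{eq:supp} and the divisibility properties of $P$, all six terms are smooth and have size $\theta^{m-3}$. Substitution in \eqref{eq:F} gives
\[
F=W^2G_0,\quad G_0=W^{m-2}A_0+Wb_0,\qquad 1-F=(1-W)G_1,\quad G_1=(1-W)^{m-1}A_1+b_1 .
\]
By \eqref{eq:crit}, $\|G_0\|_*\le C$, and hence $\|F\|_*\le C$. Moreover,
\[
G_1=(1-W)G_1+WG_1=(1-F)+W(1-W)^{m-1}A_1+Wb_1,
\]
so \eqref{eq:crit} also gives $\|G_1\|_*\le C$. The measures with Fourier transforms $G_0$ and $G_1$ satisfy \eqref{eq:factor}.\qed

\section{Proofs of Proposition \ref{pr:unif} and Theorem \ref{th:oracle}}\label{sec:p2}

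\subsection{Preliminaries}
Write $[Z]_s=(\bE\|Z\|_s^s)^{1/s}$ for a random function $Z$, and let $f\in\cF$. The Rosenthal and von Bahr--Esseen inequalities, integrated over $t$, give
\begin{equation}\label{eq:ros}
[\xi_w]_s\le C\big\{n^{1/s-1}\|w\|_s+\mathbf 1_{\{s>2\}}n^{-1/2}\|w\|_2\big\};
\end{equation}
see Section~6 of \citet{GLa}. The symmetrization inequalities read
\begin{equation}\label{eq:sym}
\bE\|\xi_w\|_s\le2\bE\|\eta_w\|_s,\qquad [\eta_w]_s\le2[\xi_w]_s+Cn^{-1/2}\|w*f\|_s .
\end{equation}
By the Jensen inequality, $\|w*f-f\|_s\le\cR[\hat f_w,f]$, and so $[\xi_w]_s\le2\cR[\hat f_w,f]$. These facts hold on $\bT^d$ as well. We use Talagrand's inequality in the following form \citep[Theorem~4]{Massart}.

\begin{lemma}\label{lem:tal}
Let $Y_i$ be i.i.d.\ and let $Z=\sup_g|n^{-1}\sum_{i=1}^n(g(Y_i)-\bE g(Y_i))|$, where $g$ runs over a countable class with $|g|\le b$ and $\bE g^2(Y_1)\le\sigma^2$. For $x>0$ put $D(x)=C(\sigma\sqrt{x/n}+bx/n)$, with an absolute constant $C$. Then each of the inequalities $Z\le2\bE Z+D(x)$ and $\bE Z\le2Z+D(x)$ holds with probability at least $1-e^{-x}$.
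\end{lemma}

The next lemma shows that the term $\|w\|_2/\sqrt n$ costs the oracle nothing. It is proved in the Appendix.

\begin{lemma}\label{lem:trunc}
Let $f$ be a density bounded by $\finf$, and let $w\in\bL_s$. Suppose that either both are defined on $\bT^d$, or $w$ is supported in $[-1,1]^d$ and the condition of Theorem~\ref{th:oracle}{\rm(ii)} holds. Put $r=\cR[\hat f_w,f]+n^{-1/2}$. Then there is $w'$ with $|w'|\le|w|$ such that
\[
n^{-1/2}\|w'\|_2+\|w-w'\|_1+\cR[\hat f_{w'},f]\le Cr,
\]
where $C$ does not depend on $w$.
\end{lemma}

\subsection{Proof of Proposition \ref{pr:unif}}
Let $\varphi\in\Phi$, $k=k(\varphi)$ and $1/s+1/s'=1$. By duality, $\|\xi_\varphi\|_s$ has the form considered in Lemma~\ref{lem:tal}, with $g(x)=\int l(t)\varphi(t-x)\,dt$ and $l$ in a countable subset of the unit ball of $\bL_{s'}$. The same is true of $\|\eta_\varphi\|_s$, with the functions $\varepsilon g(x)$.

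By \eqref{eq:norms}, $|g|\le Ck^{1-1/s}$. If $s\ge2$, the Young inequality gives
\[
\int g^2f\le\finf\|\varphi\|_{2s/(s+2)}^2\le Ck^{1-2/s}.
\]
If $s<2$, then $\int g^2f\le\finf\|g\|_{s'}^2\le C$. In both cases we may take $\sigma^2=Ck^{1-1/s}$. Since $k\le n$,
\[
D(x)\le C\sqrt{k/n}\,\big\{(xk^{-1/s})^{1/2}+xk^{-1/s}\big\}.
\]
Lemma~\ref{lem:tal} and \eqref{eq:sym} show that $\|\xi_\varphi\|_s\le8\|\eta_\varphi\|_s+5D(x)$ with probability at least $1-2e^{-x}$. Hence
\[
\bP\big\{\|\xi_\varphi\|_s-8\|\eta_\varphi\|_s>t\sqrt{k/n}\big\}\le2\exp(-ctk^{1/s}),\qquad t\ge1 .
\]
We integrate this bound, apply the Jensen inequality to the conditional expectation in $\hat U$, and sum over $\varphi$. This yields
\[
\bE\zeta^s\le C\sum_k\exp(Ck^{1/(2s)})\,(k/n)^{s/2}\exp(-ck^{1/s})\le Cn^{-s/2}.\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{th:oracle}}
$1^0$. \emph{Selection from $\Phi$.} For $\varphi,\psi\in\Phi$ we have
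\[
\varphi*\hat f_\psi-\hat f_\psi=\psi*(\varphi*f-f)+(\varphi-\delta_0)*\xi_\psi .
\]
Therefore $\hat B(\varphi)\le M\|\varphi*f-f\|_s+M\zeta$. Since $\varphi*\hat f_{\hat\varphi}=\hat\varphi*\hat f_\varphi$, the triangle inequality and the definition of $\hat\varphi$ give
\[
\|\hat f-\hat f_\varphi\|_s\le\hat B(\varphi)+M\hat U(\hat\varphi)+\hat B(\hat\varphi)+M\hat U(\varphi)\le2\{\hat B(\varphi)+M\hat U(\varphi)\}.
\]
By Proposition~\ref{pr:unif} and \eqref{eq:sym}, it follows that
\begin{equation}\label{eq:sel}
\cR[\hat f,f]\le C\big\{\|\varphi*f-f\|_s+[\xi_\varphi]_s+\sqrt{k(\varphi)/n}\big\},\qquad\varphi\in\Phi .
\end{equation}
Theorem~\ref{th:dom} with $w=0$ shows that $0\in\Phi$. Thus $\cR[\hat f,f]\le C$ in all cases.

$2^0$. \emph{Discretization.} Let $w\in\cW(L)\cap\bL_2$. We claim that
\begin{equation}\label{eq:main}
\cR[\hat f,f]\le C\big\{\|w*f-f\|_s+n^{-1/2}\|w\|_2+\rho_n(w*f)+\mathbf 1_{\{s<2\}}[\xi_w]_s\big\}.
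\end{equation}
Let $k$ be the least power of two that is at least $\|w\|_2^2\vee(2\ln^2n)^{8s}$. Then $\sqrt{k/n}$ is bounded by the right-hand side of \eqref{eq:main}, so we may assume $k\le n$. Note that $N_k\ge n/h_n$.

Let $w_1$ be the convolution of $w$ with the uniform density on $[0,h_n]^d$. Let $w_2$ be obtained by averaging $w_1$ over each cell of side $1/N_k$. Then $w_2\in\cV_k$, and for $1\le p\le2$
\[
\|w_1-w_2\|_p\le C\sup_{|h|_\infty\le1/N_k}\|\Delta_hw_1\|_p\le\frac{C\|w\|_p}{N_kh_n}\le\frac C{\sqrt n}.
\]
Consequently,
\[
\|w_2*f-f\|_s\le\|w*f-f\|_s+C\rho_n(w*f),\qquad
\|\xi_{w_2}\|_s\le\|\xi_w\|_s+Cn^{-1/2}\quad\text{if }s<2 .
\]
Let $\varphi\in\Phi_k$ correspond to $w_2$ in Theorem~\ref{th:dom}. Corollary~\ref{cor:dom} transfers both bounds to $\varphi$, up to a constant factor. If $s\ge2$, then \eqref{eq:norms} and \eqref{eq:ros} give $[\xi_\varphi]_s\le C\sqrt{k/n}$. Now \eqref{eq:sel} implies \eqref{eq:main}, and part (i) is proved.

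$3^0$. \emph{Part} (ii). Apply \eqref{eq:main} to the kernel $w'\in\cW(L)$ from Lemma~\ref{lem:trunc}, and use
\[
\rho_n(w'*f)\le\rho_n(w*f)+2\|w-w'\|_1\|f\|_s.\tag*{\qed}
\]

\section{Proofs of Proposition \ref{pr:sparse} and Theorem \ref{th:price}}\label{sec:p3}

Throughout this section $n$ is large and $\lambda=\ln n/n$.

\subsection{Proof of Proposition \ref{pr:sparse}}
The estimator minimizes a complexity under multiscale constraints, as in \citet{Nem}. The constraints are indexed by level sets, as in \citet{Yat}.

$1^0$. \emph{The estimator.} For $1\le m\le n$, let $\cA_m$ consist of the sets $\{\sum_jz_j\psi_j>z\}$, where $z$ and the $z_j$ are integers of modulus at most $n^3$ and at most $m$ of the $z_j$ are nonzero. Then $\ln|\cA_m|\le Cm\ln n$. Let $\bP_n$ be the empirical measure. By the Bernstein inequality there is $C_0=C_0(d,s)$ such that, with probability at least $1-n^{-s}$, the constraints
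\begin{equation}\label{eq:constr}
\Big|\bP_n(A)-\int_Ap\Big|\le C_0\big(\sqrt{|A|m\lambda}+m\lambda\big),\qquad A\in\cA_m,\quad m\le n,
\end{equation}
hold for $p=f$. Let $\breve f$ minimize $\Omega$, within a factor of two, among the $p\in\cG$ that satisfy \eqref{eq:constr}. If there are none, put $\breve f=1$. The constraints depend on a statistic with finitely many values, so $\breve f$ can be chosen measurable.

The exceptional event contributes at most $2/n$ to the risk, and we work on its complement. There $u=\breve f-f$ satisfies $|u|\le2$ and
\[
u=g+b,\qquad g\text{ is $K$-sparse},\qquad \varrho:=\|b\|_s+\sqrt{K\lambda}\le4\Omega(f)\le C .
\]
In particular, $K\le n$. Combining \eqref{eq:constr} with $|\int_Au|\le2|A|$, we obtain
\begin{equation}\label{eq:test}
\Big|\int_Au\Big|\le C\sqrt{|A|m\lambda},\qquad A\in\cA_m .
\end{equation}
For $m>n$ this inequality is trivially true for every set $A$. It remains to bound $\|g\|_s$.

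$2^0$. \emph{Case $s<2$.} The coefficients of $g$ are bounded by $\sqrt2\|g\|_1\le C$. We round them to multiples of $n^{-2}$ and move the error into $b$, which changes $\varrho$ by a constant factor at most. For $t=2^jn^{-2}\le4$, $j\ge0$, the set $A=\{g>t\}$ belongs to $\cA_K$. Hence
\[
t|A|\le\int_A(u-b)\le C\sqrt{|A|K\lambda}+\|b\|_s|A|^{1-1/s}\le C\varrho|A|^{1-1/s},
\]
that is, $t^s|A|\le C\varrho^s$. The same holds for $-g$. Also, $|g|\le2|b|$ where $|g|>4$. Summation over $j$ gives $\|g\|_s^s\le C\varrho^s\ln n$.

$3^0$. \emph{Case $s\ge2$: level sets.} Let $\sigma>0$ satisfy $\sigma\ge\|g\|_2$, and put $B=\sqrt K\sigma$. The coefficients of $g$ have $\ell_1$-norm at most $B$. Thus $g=B\,\bE Y$ for a random function $Y$ with values in $\{0,\pm\psi_j\}$, and $|g|\le\sqrt2B$. Let
\[
t=\tau\sigma,\qquad \tfrac18\le\tau\le\tau_*:=\sqrt{2K}\wedge\sigma^{-1},\qquad
\theta=c_0^2(1+\tau)^{-2s-2},\qquad m=\lceil4K\tau^{-2}\ln(2/\theta)\rceil,
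\]
where $c_0\in(0,1]$ is chosen below. Let $p$ be the average of $m$ independent copies of $BY$. The Hoeffding inequality gives $\bP\{|p(x)-g(x)|>t\}\le\theta$ for each $x$. Fix a realization for which $E=\{|p-g|>t\}$ has measure at most $\theta$.

Since $mt/B\ge1$, there is an integer $z$ with $2t\le zB/m\le3t$. The set $A=\{p>zB/m\}$ belongs to $\cA_m$ if $m\le n$, so it satisfies \eqref{eq:test} in any case. Moreover, $\{g>4t\}\subseteq A\cup E$, and $g>t$ on $A\setminus E$. Using $\int_E|g|\le\sigma\sqrt\theta$, we find
\[
t|A|\le t\theta+\sigma\sqrt\theta+\int_Ag
\le t\theta+\sigma\sqrt\theta+C\sqrt{|A|m\lambda}+\frac{t|A|}2+\int_{|b|>t/2}|b| .
\]
We solve for $|A|$ and treat $-g$ in the same way. With $C$ independent of $c_0$, this gives
\begin{equation}\label{eq:level}
|\{|g|>4t\}|\le C\Big\{\frac{m\lambda}{t^2}+\frac1t\int_{|b|>t/2}|b|+\sqrt\theta\Big\}.
\end{equation}
For $\tau>\tau_*$, the set $\{|g|>4t\}$ is either empty or contained in $\{|b|>2t\}$.

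$4^0$. \emph{Case $s\ge2$: integration.} Let $q\in\{2,s\}$. We have
\[
\|g\|_q^q\le(\sigma/2)^q+q4^q\int_{\sigma/8}^\infty t^{q-1}|\{|g|>4t\}|\,dt .
\]
Fix $c_0$ so small that the term $\sqrt\theta$ in \eqref{eq:level} contributes at most $\sigma^q/4$. Since $m\le CK\tau^{-2}\ln(2+\tau)$,
\[
\|g\|_q^q\le\frac{\sigma^q}2+C\|b\|_q^q+CK\lambda\sigma^{q-2}I_q,\qquad
I_q=\int_{1/8\le\tau\le\tau_*}\tau^{q-5}\ln(2+\tau)\,d\tau .
\]
First take $q=2$ and $\sigma=\|g\|_2$. This shows that $\|g\|_2\le C_1\varrho$ for some $C_1\ge1$. Then take $q=s$ and $\sigma=C_1\varrho$ to get $\|g\|_s^s\le C\varrho^s(1+I_s)$. If $s<4$, then $I_s\le C$. If $s\ge4$, we use $\sigma\ge\sqrt{K/n}$, which implies $\tau_*\le(2n)^{1/4}$ and $I_s\le Cn^{(s-4)/4}\ln^2n$.\qed

\subsection{Proof of Theorem \ref{th:price}}
$1^0$. \emph{Upper bounds.} In view of Proposition~\ref{pr:sparse}, it suffices to show that
\begin{equation}\label{eq:Omega}
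\Omega(f)\le C\,\mathcal O_n(f)\,\nu\sqrt{\ln n},\qquad \nu:=n^{(2-s)_+/8}.
\end{equation}
Apply Lemma~\ref{lem:trunc} to a nearly optimal kernel from $\mathcal T_n$, and convolve the result with the de la Vall\'ee Poussin kernel. The latter lies in $\mathcal T_{2n}$, acts as the identity on $\mathcal T_n$ and has $\bL_1$-norm at most $3^d$. We obtain $w\in\mathcal T_{2n}$ such that, with $b=f-w*f$ and $r=C\mathcal O_n(f)$,
\[
\|b\|_s\le r,\qquad \|w\|_2^2\le k:=nr^2,\qquad k\ge1 .
\]
If $s\ge2$, then $\|b\|_2\le r$. If $s<2$, then $\|b\|_\infty\le C\sqrt k$ and $\|b\|_2^2\le\|b\|_\infty^{2-s}r^s$. In both cases $\|b\|_2\le Cr\nu^2$.

Denote Fourier coefficients by the subscript $z$. At most $4k$ frequencies satisfy $|w_z|\ge1/2$. At the others, $|w_zf_z|\le2|w_zb_z|$, because $b_z=(1-w_z)f_z$. Hence $w*f=g_1+g_2$, where $g_1$ is $Ck$-sparse and the coefficients of $g_2$ have $\ell_1$-norm $B\le C\sqrt k\,r\nu^2$. A similar $\ell_1$ bound is basic in \citet{JN09}.

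Approximate $g_2$ by an average of $m$ random terms, as in step $3^0$ above. By the Hoeffding inequality, the expected error in $\bL_s$ is at most $CB/\sqrt m$. For $m=\lceil k\nu^2\rceil$ this is at most $Cr\nu$, while $\sqrt{(Ck+m)\lambda}\le Cr\nu\sqrt{\ln n}$. This proves \eqref{eq:Omega}.

In the lower bounds all functions depend on $x_1$ only, and $e_j=\cos(2\pi jx_1)$.

$2^0$. \emph{The logarithmic lower bound.} Let $f_j=1+ae_j$, $1\le j\le n$, with $a=c\sqrt\lambda$. The kernel $1+2e_j$ has no bias at $f_j$, so $\mathcal O_n(f_j)\le Cn^{-1/2}$. These densities are $a/2$-separated in $\bL_1$. The Kullback--Leibler divergence of the law of each sample from the uniform law is at most $c^2\ln n$. For small $c$, the Fano lemma gives $\Pi_n(s)\ge c'\sqrt{\ln n}$ for every $s$.

$3^0$. \emph{Lower bound for $s>4$.} We use a sparse mixture, as is standard in signal detection \citep{IS}. Let $k=\lfloor\sqrt n\rfloor$ and $a=1/(2\sqrt n)$. Split $\{1,\dots,k^2\}$ into $k$ blocks of length $k$. Let $S$ contain one element of each block, chosen uniformly and independently. Then $f_S=1+a\sum_{j\in S}e_j$ belongs to $\cG$.

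The kernel $w=1+2\sum_{j\in S}e_j$ has no bias at $f_S$, and $\|w\|_2^2=\|w\|_\infty=2k+1$. By \eqref{eq:ros}, $\mathcal O_n(f_S)\le Cn^{-1/4}$, and the same bound holds for the uniform density. Let $S'$ be an independent copy of $S$. The $\chi^2$-divergence of the mixture of the laws of the sample from the uniform law is
\[
\bE\big(1+a^2|S\cap S'|/2\big)^n-1\le\Big(1+\frac{e^{1/8}-1}k\Big)^k-1\le\frac14 .
\]
On the strip $I=\{0\le x_1\le1/(6n)\}$ we have $f_S-1\ge ak/2\ge c$ for every $S$. Hence any estimator misses the mean value of the density on $I$ by at least $c/2$, with probability at least $1/4$, under one of the $f_S$ or under the uniform density. Its risk there is at least $c'|I|^{1/s}$. Thus $\Pi_n(s)\ge cn^{1/4-1/s}$.

$4^0$. \emph{Lower bound for $s<2$.} Let
\[
m=\lfloor n^{s/2}\rfloor,\qquad k=\lfloor n^{(3s-2)/4}\rfloor,\qquad D=\sum_{j=1}^me_j,\qquad a=c_1/\sqrt n .
\]
Then $m/k\to\infty$, and the Dirichlet kernel satisfies $\|D\|_s\le Cm^{1-1/s}\ln n$. Draw $j_1,\dots,j_k$ independently and uniformly from $\{1,\dots,m\}$, and put $g=(m/k)\sum_ie_{j_i}$. By the Hoeffding inequality on a fine grid, some realization satisfies $\|D-g\|_\infty\le Cm\sqrt{\ln n/k}$. Fix it, and choose $\beta=c_2m^{-1}\sqrt{k/\ln n}$ so that $\beta\|D-g\|_\infty\le1/4$.

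Let $J=\{1,\dots,m\}\setminus\{j_1,\dots,j_k\}$, so that $|J|\ge m/2$. For $\omega\in\{-1,1\}^J$ put
\[
h_\omega=a\sum_{j\in J}\omega_je_j,\qquad f_\omega=1+\beta(D-g)+h_\omega .
\]
By the same argument, at least half of the vectors $\omega$ satisfy $\|h_\omega\|_\infty\le Ca\sqrt{m\ln n}\le1/4$. For these, $f_\omega\in\cG$. A Hamming ball of radius $|J|/4$ contains at most a fraction $e^{-|J|/8}$ of the cube. We can therefore choose $e^{|J|/8}/2$ or more of these vectors at mutual distances greater than $|J|/4$. For any two of them,
\[
\|f_\omega-f_{\omega'}\|_s\ge\frac{\|h_\omega-h_{\omega'}\|_2^2}{\|h_\omega-h_{\omega'}\|_\infty}\ge ca\sqrt{m/\ln n},
\]
while the Kullback--Leibler divergence between the samples is at most $Cc_1^2m$. For small $c_1$, the Fano lemma shows that every estimator has risk at least $c\sqrt{m/(n\ln n)}$ at one of these densities.

We now construct a kernel $w\in\mathcal T_n$, depending on $\omega$, with $w*f_\omega=f_\omega-\beta D$. Let $\beta g_j\ge2\beta$ be the coefficient of $e_j$ in $\beta g$ for $j\le m$, $j\notin J$. The nonzero Fourier coefficients of $w$ are
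\[
w_0=1,\qquad w_{\pm j}=\frac{g_j}{g_j-1}\quad(j\le m,\ j\notin J),\qquad w_{\pm j}=\frac{a\omega_j}{\beta+a\omega_j}\quad(j\in J).
\]
Since $a/\beta\le Cn^{(s-2)/8}\sqrt{\ln n}\to0$, we have $\|w\|_2^2\le C(k+ma^2/\beta^2)\le Ck\ln n$. On the torus, $[\xi_w]_s\le[\xi_w]_2\le\|w\|_2/\sqrt n$. Therefore
\[
\mathcal O_n(f_\omega)\le\beta\|D\|_s+\frac{\|w\|_2+1}{\sqrt n}\le C\sqrt{\frac{k\ln n}n}.
\]
It follows that $\Pi_n(s)\ge c\sqrt{m/k}\,/\ln n\ge cn^{(2-s)/8}/\ln n$.\qed

\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:trunc}}
Put $Y(t)=\sum_iw^2(t-X_i)$ and $\tau=nr$. By the Khintchine inequality, \eqref{eq:sym} and $\|w*f\|_s\le\|f\|_s+r$,
\begin{equation}\label{eq:Y}
\int\bE Y^{s/2}(t)\,dt\le Cn^s[\eta_w]_s^s\le C\tau^s.\tag{A.1}
\end{equation}

Let $s>2$. Then $\bE Y^{s/2}\ge(n\,w^2*f)^{s/2}$. The integral of $w^2*f$ over a suitable cube of side $a+2$, or over the torus, is at least $\|w\|_2^2/2$. By the H\"older inequality and \eqref{eq:Y}, $n\|w\|_2^2\le C\tau^2$, so we may take $w'=w$.

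Let $s\le2$. For i.i.d.\ variables $U_i\ge0$ and $0<p\le1$, the Jensen inequality gives
\[
\bE\Big(\sum_iU_i\Big)^p=n\,\bE\Big[U_1\Big(\sum_iU_i\Big)^{p-1}\Big]\ge n\,\bE\big[U_1(U_1+n\bE U_1)^{p-1}\big].
\]
Take $p=s/2$ and $U_i=v^2(t-X_i)$, where $v=|w|\wedge\tau$, and integrate over $t$. With $\Lambda=n\|v\|_2^2/\tau^2$, inequality \eqref{eq:Y} yields $\Lambda(1+\finf\Lambda)^{s/2-1}\le C$. Hence $\Lambda\le C$. Put $w'=w\mathbf 1_{\{|w|\le\tau\}}$ and $w''=w-w'$. We have shown that
\[
\|w'\|_2^2\le Cnr^2,\qquad |\{w''\ne0\}|\le C/n .
\]

Let $\mu(t)$ be the number of indices $i\ge2$ with $w''(t-X_i)\ne0$, so that $\bE\mu(t)\le C$. The quantity $Y^{s/2}(t)$ is at least the average of the nonzero terms among $|w''(t-X_i)|^s$. By independence and the Jensen inequality,
\[
\bE Y^{s/2}(t)\ge n\,\bE\frac{|w''(t-X_1)|^s}{1+\mu(t)}\ge cn\,\bE|w''(t-X_1)|^s .
\]
Now \eqref{eq:Y} gives $\|w''\|_s\le Cn^{1-1/s}r$. Hence $\|w''\|_1\le Cr$ by the H\"older inequality, and $[\xi_{w''}]_s\le Cr$ by \eqref{eq:ros}. Finally,
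\[
\cR[\hat f_{w'},f]\le\cR[\hat f_w,f]+\|w''\|_1\|f\|_s+[\xi_{w''}]_s\le Cr.\tag*{\qed}
\]

\end{document}
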